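\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Cuspidal divisor class groups of non-split Cartan\\ modular curves of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
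\maketitle

\begin{abstract}
We determine the modular units and the cuspidal divisor class groups of the non-split Cartan curves $X_{ns}(N)$, $X^+_{ns}(N)$ and $X^*_{ns}(N)$ for every level $N$. Each group is presented as a module over $\Z[(\Z/N\Z)^*]$ by means of Stickelberger elements. Its order is given by an exact formula in generalized Bernoulli numbers, the powers of $2$ and $3$ included. Carlucci had treated $X^+_{ns}(p^k)$ for $p\ge5$. Along the way we obtain generators for the units, and a class number formula, for all modular curves of prime power level and their fibre products at coprime levels.
\end{abstract}

\section{Motivation and overview}

A non-split Cartan subgroup of level $N\ge3$ gives rise to three modular curves
$$X_{ns}(N)\longrightarrow X^+_{ns}(N)\longrightarrow X^*_{ns}(N).$$
They belong to the Cartan subgroup, to its extension of degree two by conjugation, and to its whole normalizer. The last two coincide when $N$ is a prime power. Prime levels are the setting of Serre's uniformity question \cite{Serre}. Composite levels, and levels divisible by $2$ or $3$, occur in the class number one problem \cite{Baran}.

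For a modular curve over $\C$, let $\DD$ be the group of divisors supported on the cusps and $\DD_0$ its part of degree $0$. A modular unit is a function with divisor in $\DD$. The cuspidal divisor class group is the quotient of $\DD_0$ by the divisors of modular units. For the three curves we denote it by $\CC_{ns}(N)$, $\CC^+_{ns}(N)$ and $\CC^*_{ns}(N)$.

Kubert and Lang \cite[Chapter 5]{KL} described this group for $X(p^k)$, $p\ge5$, in terms of a Stickelberger element. Starting from their theorem on the units of $X(p^k)$, Carlucci proved the following.

\medskip\noindent
\textbf{Theorem} \cite[Theorems 7.1 and 7.4]{Car}. \textit{Let $p\ge5$ and $H=(\Z/p^k\Z)^*/\{\pm1\}$. For an explicit $\theta\in\Q[H]$ one has $\CC^+_{ns}(p^k)\cong\Z[H]_0/(\Z[H]\theta\cap\Z[H])$, and}
$$|\CC^+_{ns}(p^k)|=\frac{24}{\gcd(12,p+1)\,\varphi(p^k)}\prod_{1\ne\chi\in\widehat H}\Big|\frac{p^k}{2}B_{2,\chi}\Big| .$$

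The sequel \cite{Car2} studies the size and the $p$-part of this group for $k=1$. Other cuspidal class number formulas concern curves of Borel type. Among them are those of Yu \cite{Yu} and Brunault \cite{Bru} for subgroups of the cuspidal group of $X_1(N)$, of Takagi \cite{Tak} for $X_0(N)$ with $N$ squarefree, and of Lupoian \cite{Lup} for the curves between $X_1(p)$ and $X_0(p)$.

We remove all restrictions on the level from Carlucci's theorem, and we treat all three curves. Put $N'=N/2$ if $N\equiv2\bmod4$ and $N'=N$ otherwise. Since $X^*_{ns}(N)=X^*_{ns}(N')$, \emph{we assume $N=N'$ in every statement about $X^*_{ns}(N)$}. Let $\nu$ be the number of primes dividing $N'$, $r$ the number of odd ones, and $t$ the number of those congruent to $1$ modulo $4$. Put
\begin{itemize}
\item $d_2=2$ if $N$ is odd and $t>0$, and $d_2=1$ otherwise;
\item $d_3=3$ if $3\nmid N$ and $N$ has a prime factor $p\equiv1\bmod3$, and $d_3=1$ otherwise;
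\item $d=d_2d_3$;
\item $\iota_N=2^{2^{\nu-2}}$ if $\nu\ge2$, and $\iota_N=1$ if $\nu=1$.
\end{itemize}

Let $H_M=(\Z/M\Z)^*$, and let $W_M\subset H_M$ consist of the classes that are $\pm1$ modulo each prime power dividing $M$. Let $R=\Z[H_N]$, with basis $(\sigma_n)$. Write $R^+$ and $R^W$ for the invariants of $\sigma_{-1}$ and of $W_N$, and indicate degree $0$ by a subscript $0$.

Let $\OO=\Z[\omega]$, $\omega=(1+\sqrt D)/2$, be the ring of integers of a quadratic field in which all primes dividing $6N$ are inert. Let $Q$ be its norm, and put $T(z_1+z_2\omega)=z_2$. Let $\B(x)=B_2(\langle x\rangle)$, where $B_2(x)=x^2-x+\frac16$ and $\langle x\rangle$ is the fractional part. Let $\MM$ be the set of divisors $M>1$ of $N$ with $M\not\equiv2\bmod4$. For $M\in\MM$ define the Stickelberger elements
$$\theta_M=\frac N4\sum_{n\in H_N}\ \sum_{\substack{z\in\OO/M\OO\\ Q(z)\equiv n\bmod M}}\B\Big(\frac{T(z)}M\Big)\sigma_n^{-1},\qquad \theta^*_M=\sum_{n\in W_M}\sigma_n\theta_M .$$
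(The product $\sigma_n\theta_M$ depends only on $n$ modulo $M$.) Put $\St=\sum_MR\theta_M$ and $\St^*=\sum_MR\theta_M^*$.

\medskip\noindent
\textbf{Main Theorem \ref{main}.} \textit{For every $N\ge3$ there are isomorphisms of $R$-modules
$$\CC^+_{ns}(N)\cong R_0^+/(\St\cap R^+),\qquad \CC_{ns}(N)\cong R_0/\mathcal I,\qquad \CC^*_{ns}(N)\cong R_0^W/\mathcal I^*,$$
where $\mathcal I\subset\St$ and $\mathcal I^*\subset\St^*$ are submodules of index $2^rN'd$ and $2^td_3$, defined by explicit congruences.}

\medskip
We regard a character $\chi\neq1$ of $H_N$ as a primitive Dirichlet character of conductor $f_\chi$, and put
$$B_{2,\chi}=\sum_{z\in(\OO/f_\chi\OO)^*/\{\pm1\}}\chi(Q(z))\,\B\Big(\frac{T(z)}{f_\chi}\Big),\qquad b_\chi=\Big|\frac N2B_{2,\chi}\Big| .$$

\noindent
\textbf{Theorem \ref{order}.} \textit{For every $N\ge3$,}
\begin{gather*}
|\CC_{ns}(N)|=\frac{2^rN'd}{\varphi(N)}\prod_{\chi\ne1}b_\chi,\qquad
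|\CC^+_{ns}(N)|=\frac{2d}{\iota_N\,\varphi(N)}\prod_{\substack{\chi\ne1\\ \chi(-1)=1}}b_\chi,\\
|\CC^*_{ns}(N)|=\frac{2^{\nu+t}d_3}{\varphi(N)}\prod_{\substack{\chi\ne1\\ \chi(W_N)=1}}b_\chi .
\end{gather*}

For $N=p^k$ with $p\ge5$ we have $d=12/\gcd(12,p+1)$, and the second formula is Carlucci's. The factor $\iota_N$ is a counterpart of the power of $2$ in Sinnott's index formula for the cyclotomic Stickelberger ideal \cite{Sin}. It is tied to a feature of composite levels: the obvious analogues of Carlucci's functions yield only a subgroup of index $2^{2^{\nu-1}-1}$ in the units of $X^+_{ns}(N)$.

At composite level the theorem of Kubert and Lang gives the units of $X(N)$ only up to $2$-cotorsion, so we cannot descend from $X(N)$ as in \cite{Car}. We work directly with invariant exponents instead. This applies to every congruence group that is a product of local groups containing $-I$. For all these groups Theorem \ref{general} gives the units, and expresses the cuspidal class number through $L$-values and the order of a finite group of multipliers. Section 5 computes that finite group in the Cartan case. The group of $X^+_{ns}(N)$ is not such a product in general, and Section 6 treats it by cohomology.

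Several ideas are borrowed. The induction on the first Fourier coefficient in Theorem \ref{general} is adapted from \cite[Chapter 4]{KL}. Products of Siegel functions over orbits are used in \cite{Car} and \cite{SZ}. The index computations follow the pattern of Sinnott \cite{Sin}, and the complex in Lemma \ref{sign} is a form of Anderson's resolution \cite{And}, which Ouyang extended to norm distributions \cite{Ouy}. Determinants related to Lemma \ref{det} are evaluated in \cite{Bru}.

\section{Siegel functions}

Vectors are rows, and $a\wedge b=a_1b_2-a_2b_1$. We write $\e(z)=e^{2\pi iz}$ and $q^s=\e(s\tau)$, and $f\doteq f'$ means that $f/f'$ is constant. For $a\in\Q^2\setminus\Z^2$ the Siegel function $g_a$ is holomorphic and nowhere zero on the upper half-plane $\mathbb H$. For $0\le a_1<1$ it has the expansion
$$g_a\doteq q^{\B(a_1)/2}\prod_{n\ge0}\big(1-\e(a_2)q^{n+a_1}\big)\prod_{n\ge1}\big(1-\e(-a_2)q^{n-a_1}\big).$$
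Let $\kappa$ be the multiplier of $\eta^2$. It is a character of $SL_2(\Z)$ with $\kappa(-I)=-1$ and $\kappa\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=\e(1/12)$. It is the product of a character $\kappa_2$ of $SL_2(\Z/4\Z)$ of order $4$ and a character $\kappa_3$ of $SL_2(\Z/3\Z)$ of order $3$.

\begin{prop}[{\cite[Chapter 2, \S1]{KL}}]\label{siegel}
For $\gamma\in SL_2(\Z)$ and $b\in\Z^2$,
$$g_{-a}=-g_a,\qquad g_a\circ\gamma=\kappa(\gamma)g_{a\gamma},\qquad g_{a+b}=(-1)^{b_1b_2+b_1+b_2}\e(\tfrac12a\wedge b)\,g_a .$$
In particular, if $Na\in\Z^2$, then $g_a$ is invariant under $\Gamma(12N^2)$ and $g_a^{12N}$ under $\Gamma(N)$.
\end{prop}

Let $P_M$ be the set of vectors of order $M$ in $(\Z/M\Z)^2$. A function $\phi$ on $\frac1N\Z^2/\Z^2$ amounts to a family of functions $\phi_M(x)=\phi(x/M)$ on the sets $P_M$, $M\mid N$. We call $\phi_M$ the component of level $M$. Suppose that $\phi$ is even and rational valued, with $\phi(0)=0$. Define
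$$\beta\phi(y)=\frac14\sum_a\phi(a)\B(a\wedge y)\qquad(y\in P_N),$$
$$g_\phi=q^{\beta\phi(0,1)}\prod_{a_1\in\frac1N\Z_{>0}}\ \prod_{a_2\in\frac1N\Z/\Z}\big(1-\e(a_2)q^{a_1}\big)^{\phi(a)},$$
where rational powers are expanded by the binomial series. Then $g_\phi\doteq\prod_ag_a^{\phi(a)/2}$. Hence
$$g_\phi\circ\gamma\doteq g_{\phi^\gamma},\qquad\text{where }\phi^\gamma(a)=\phi(a\gamma^{-1}),$$
and the order in $q$ of this function is $\beta\phi\big((0,1)\gamma^{-1}\big)$. A power of $g_\phi$ is a modular unit on $X(N)$, so $g_\phi$ is determined by $\beta\phi$.

Let $p\mid N$, and let $\xi$ be an even function supported on $\frac pN\Z^2/\Z^2$. Put $\partial_p\xi(a)=\xi(pa)-\xi(a)$. This function vanishes at $0$. The identity $p\sum_{i\bmod p}\B(\frac{x+i}p)=\B(x)$ gives the distribution relation
\begin{equation}\label{dist}
\beta\partial_p\xi=0,\qquad g_{\partial_p\xi}=1 .
\end{equation}
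If $\xi$ is concentrated in level $M/p$, then $\partial_p\xi$ is concentrated in levels $M$ and $M/p$, and its component of level $M$ is the pull-back of $\xi$ along $P_M\to P_{M/p}$.

\section{Modular units and cuspidal divisor class groups}

Call $\Gamma\subset SL_2(\Z)$ \emph{decomposable} if it is the inverse image of a product $\prod_{p^k\|N}\Delta_p$, where each $\Delta_p\subset SL_2(\Z/p^k\Z)$ is a subgroup containing $-I$. Fix such a group, and let $X_\Gamma$ be its modular curve.

The map $\gamma\infty\mapsto(0,1)\gamma^{-1}$ identifies the cusps of $X_\Gamma$ with the orbits of $\Gamma$ on $P_N$. Let $\mu_c$ be the width of the cusp $c$. We identify a $\Gamma$-invariant function $\xi:P_N\to\Q$ with the divisor $\sum_c\mu_c\xi(c)\,c$. Thus $\dv g_\phi=\beta\phi$ for invariant $\phi$.

Let $F_M$ be the group of $\Gamma$-invariant functions $P_M\to\Z$. By pull-back we regard $F_M$ as a subgroup of $F_N$. Put $O_M=\sum_{p\mid M}F_{M/p}$. Because $\Gamma$ is decomposable,
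$$F_M=\bigotimes_{p^j\|M}F_{p^j},\qquad \Lambda_M:=F_M/O_M=\bigotimes_{p^j\|M}F_{p^j}/F_{p^{j-1}},$$
and $\Lambda_M$ is torsion free. Let $V_M\subset F_M\otimes\Q$ consist of the functions whose sum over every fibre of every map $P_M\to P_{M/p}$ is zero. Then $F_N\otimes\Q=\bigoplus_{M\mid N}V_M$. The projection $\pi_M$ onto $V_M$ identifies $\Lambda_M$ with a lattice in $V_M$.

The group $H_M$ acts on $V_M$ through scalar multiplication on $P_M$. For a character $\rho$ of $H_M$, let $m(M,\rho)$ be its multiplicity in $V_M\otimes\C$, and let $L(2,\rho)=\sum_{(n,M)=1}\rho(n)n^{-2}$.

The invariant integer valued functions on $\frac1N\Z^2/\Z^2$ form the external direct sum $K_N=\bigoplus_{M\mid N}F_M$. For $M>1$ let $\beta_M:F_M\to F_M\otimes\Q$ be the restriction of $\beta$ to the summand $F_M$. It is convenient to let $\beta_1$ be the identity of $F_1=\Z$. Put
$$\St_\Gamma=\sum_{M>1}\beta_MF_M,\qquad U=\sum_{M\ge1}\beta_MF_M .$$
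If $\phi\in K_N$ and $\phi(0)=0$, then $g_\phi\circ\gamma=\psi_\phi(\gamma)g_\phi$ for $\gamma\in\Gamma$, where $\psi_\phi$ is a character of finite order. These \emph{multipliers} form a finite group $\Xi_\Gamma$, and $\beta\phi\mapsto\psi_\phi$ maps $\St_\Gamma$ onto $\Xi_\Gamma$. The elements of $\St_\Gamma$ have degree $0$, so $U=\Z\oplus\St_\Gamma$.

\begin{lem}\label{det}
For $M>1$ the map $\beta_M$ preserves $O_M\otimes\Q$ and $V_M$. There is a unitary involution $\Phi$ of $V_M\otimes\C$ such that
$$\beta_M\phi(y)=\frac M{4\pi^2}\sum_{n\ge1,\ (n,M)=1}\frac{\Phi\phi(ny)}{n^2}\qquad(\phi\in V_M).$$
Consequently $|\det(\beta_M\mid V_M)|=\prod_\rho\big|\frac M{4\pi^2}L(2,\rho)\big|^{m(M,\rho)}\ne0$.
\end{lem}

\begin{proof}
The assertion on $O_M$ follows from \eqref{dist}. For a function on $(\Z/M\Z)^2$ put $\Phi\phi(y)=\frac1M\sum_x\phi(x)\e(x\wedge y/M)$. This is a unitary involution commuting with $SL_2(\Z)$. The function $\Phi\phi$ vanishes on the multiples of $p$ exactly when $\phi$ has sum zero on every class modulo $M/p$. So $V_M\otimes\C$ consists of the invariant $\phi$ such that both $\phi$ and $\Phi\phi$ are supported on $P_M$, and this space is stable under $\Phi$. Now insert $\B(x)=\frac1{2\pi^2}\sum_{n\ne0}\e(nx)n^{-2}$ in the definition of $\beta$.
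\end{proof}

For a finitely generated subgroup $A\subset F_N\otimes\Q$ put
$$A_{\le M}=A\cap\bigoplus_{M'\le M}V_{M'},\qquad \gr_MA=\pi_M(A_{\le M}),$$
the divisors of $N$ being ordered by size. The generalized index of two lattices spanning the same space satisfies $(A:A')=\prod_M(\gr_MA:\gr_MA')$.

\begin{lem}\label{graded}
We have $\gr_MF_N=\Lambda_M$ and $\gr_MU=\beta_M\Lambda_M$.
\end{lem}

\begin{proof}
Let $u=\sum_{M'}\beta_{M'}\phi_{M'}\in U_{\le M}$, and let $M'$ be the largest index with $\phi_{M'}\ne0$. If $M'>M$, then $0=\pi_{M'}u=\beta_{M'}\pi_{M'}\phi_{M'}$. By Lemma \ref{det} this forces $\phi_{M'}\in O_{M'}$. Subtracting functions of the form $\partial_p\xi$, we remove this component without changing $u$ or the higher components. Hence $U_{\le M}=\sum_{M'\le M}\beta_{M'}F_{M'}$, which gives the second formula. The first follows in the same way, with inclusions in place of the $\beta_M$.
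\end{proof}

\begin{thm}\label{general}
Let $\Gamma$ be decomposable. Up to constants, the modular units of $X_\Gamma$ are the functions $g_\phi$ with $\phi\in K_N$, $\phi(0)=0$ and $\psi_\phi=1$. The cuspidal divisor class group of $X_\Gamma$ has order
$$|\Xi_\Gamma|\cdot\frac{\prod_c\mu_c}{\sum_c\mu_c}\cdot\prod_{1<M\mid N}\ \prod_{\rho\in\widehat{H}_M}\Big|\frac M{4\pi^2}L(2,\rho)\Big|^{m(M,\rho)} .$$
\end{thm}

\begin{proof}
\emph{Step 1.} For $M>1$ and a primitive $M$-th root of unity $\zeta$, define
$$E_M:F_M\longrightarrow\bigoplus_{v,w}\Z[\zeta],\qquad E_M\xi=\Big(\sum_{b\bmod M}\xi(v+bw)\zeta^b\Big)_{v,w},$$
where $v,w\in(\Z/M\Z)^2$ run through the pairs with $v\wedge w=1$. This map kills $O_M$. We claim that it induces a split injection on $\Lambda_M$.

By the Chinese remainder theorem, $E_M$ is a tensor product of such maps for prime powers. So let $M=p^j$. It suffices to prove injectivity modulo every prime $\ell$. Suppose that $\xi$ takes values in $\mathbb F_\ell$ and $E_M\xi=0$. Then each polynomial $\sum_{0\le b<M}\xi(v+bw)X^b$ is a multiple of the $p^j$-th cyclotomic polynomial. Its coefficients therefore have period $p^{j-1}$. Thus $\xi(v+p^{j-1}u)=\xi(v)$ whenever $v\wedge u$ is a unit.

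If $j\ge2$, these $u$ generate $\mathbb F_p^2$, and the condition on $u$ depends only on $v$ modulo $p$. So $\xi$ factors through $P_{p^{j-1}}$. If $j=1$, then $\xi$ takes equal values on any two independent vectors, so it is constant. The claim follows.

\emph{Step 2.} Let $f$ be a modular unit. By Lemma \ref{graded}, $\St_\Gamma$ spans $\DD_0\otimes\Q$. Hence $f\doteq g_\phi$ for some $\phi\in K_N\otimes\Q$ with $\phi(0)=0$. For $\gamma\in SL_2(\Z)$, the series $g_{\phi^\gamma}\doteq f\circ\gamma$ is a modular function for $\Gamma(N)$. It is holomorphic on $\mathbb H$ and has coefficients in $\Q(\e(1/N))$. Its denominators are bounded, because its product with a power of $\eta^{24}$ is a cusp form, and cusp forms for $\Gamma(N)$ have a basis with integral expansions \cite[Theorem 3.52]{Shi}. A positive power of $g_{\phi^\gamma}$ has integral coefficients. By Gauss's lemma,
\begin{equation}\label{integral}
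\text{every $g_{\phi^\gamma}$ has algebraic integer coefficients.}
\end{equation}
This property is preserved when we subtract from $\phi$ a function $\partial_p\xi$, or an element of $K_N$ vanishing at $0$.

Let $M$ be the largest level with $\phi_M\ne0$. In the infinite product defining $g_{\phi^\gamma}$ the coefficient of $q^{1/M}$ is $-\sum_b\phi_M(v+bw)\e(b/M)$, where $v,w$ are the rows of $\gamma^{-1}$. By \eqref{integral} and Step 1, $\phi_M\in F_M+O_M\otimes\Q$. So subtractions of the two kinds just described remove $\phi_M$ without affecting higher levels. By induction and \eqref{dist}, $g_\phi=g_{\phi'}$ with $\phi'\in K_N$. This proves the first assertion.

\emph{Step 3.} The principal cuspidal divisors thus have index $|\Xi_\Gamma|$ in $\St_\Gamma$. We have $(\DD:F_N)=\prod\mu_c$, and the constant function $1$ has degree $\sum\mu_c$. Therefore
\begin{equation}\label{index}
(\DD_0:\St_\Gamma)=\frac{\prod_c\mu_c}{\sum_c\mu_c}\,(F_N:U).
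\end{equation}
Lemmas \ref{det} and \ref{graded} evaluate the last index.
\end{proof}

The series $g_\phi$ have coefficients in the $N$-th cyclotomic field. So the class group is the same if the units are required to be defined over that field, as in \cite{Car}.

\section{Non-split Cartan groups}

Identify $x_1+x_2\omega\in\OO$ with $(x_1,x_2)$. Then $x\wedge y=T(\bar xy)$ and $P_M=(\OO/M\OO)^*$. The group $\prod_{p\mid6N}SL_2(\Z_p)$ acts on functions of level $12N^2$ through $SL_2(\Z/12N^2\Z)$. We regard each factor as a subgroup of the product, and write $-1_p$ for the matrix $-I$ in the factor at $p$.

For $p\mid6N$ let $C_p\subset SL_2(\Z_p)$ be the group of elements of norm $1$ in $\OO_p=\OO\otimes\Z_p$, acting by multiplication. Put $\pp=p$ for odd $p$, and $\pp=4$ for $p=2$. Let $z_p\in C_p$ have order $p+1$, and let $u_p=\exp(\pp\sqrt D)$. Then $C_p$ is topologically generated by $z_p$ and $u_p$, together with $-1_2$ if $p=2$.

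Let $w_p$ be any map $x\mapsto\lambda\bar x$ with $\lambda\in\OO_p$ and $Q(\lambda)=-1$. It lies in $SL_2(\Z_p)$, normalizes $C_p$, and satisfies $w_p^2=-1_p$.

The group $\Gamma_{ns}(N)$ is the congruence group with closure $\prod_{p\mid6N}\Gamma_p$. Here $\Gamma_p=C_p\Gamma(p^k)$ if $p^k\|N$ with $k\geq1$, the principal congruence subgroup being taken in $SL_2(\Z_p)$, and $\Gamma_p=SL_2(\Z_p)$ if $p\nmid N$. We obtain $\Gamma^+_{ns}(N)$ by adjoining $\prod_{p\mid N}w_p$, and $\Gamma^*_{ns}(N)$ by adjoining all the $w_p$. These groups define the three curves. Both $\Gamma_{ns}(N)$ and $\Gamma^*_{ns}(N)$ are decomposable.

\begin{prop}\label{cusps}
The norm identifies the orbits of the three groups on $P_M$ with $H_M$, $H_M/\{\pm1\}$ and $H_M/W_M$. All cusps of the three curves have width $N$.
\end{prop}

\begin{proof}
The norm maps $P_M$ onto $H_M$, and its kernel is the image of $\prod C_p$. The map $w_p$ changes the sign of the norm at $p$ only. This gives the orbits. The group $\Gamma_{ns}(N)/\Gamma(N)$ acts freely on $P_N$, so the cusps of $X_{ns}(N)$ have width $N$. The other two curves are quotients of $X_{ns}(N)$ by groups isomorphic to $\{\pm1\}$ and $W_N$, and these act freely on the cusps.
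\end{proof}

\begin{lem}\label{torus}
If $p\mid N$, a continuous character of $\Gamma_p$ that is trivial on $C_p$ is trivial.
\end{lem}

\begin{proof}
The character is trivial on some $\Gamma(p^{i+1})$ with $i\ge k$. The quotient $\Gamma(p^i)/\Gamma(p^{i+1})$ is the additive group of maps $x\mapsto\lambda x+\lambda'\bar x$ of $\mathbb F_{p^2}$ with $\lambda+\bar\lambda=0$. Those with $\lambda'=0$ lift to $C_p$ by Hensel's lemma. Conjugation by $z_p$ multiplies $\lambda'$ by $z_p^{\pm2}\ne1$, so those with $\lambda=0$ are represented by commutators. Hence the character is trivial on $\Gamma(p^i)$. Descending induction finishes the proof.
\end{proof}

\begin{lem}\label{elliptic}
For every choice of the $w_p$, the element $w=\prod_{p\mid6N}w_p$ is congruent modulo $12N^2$ to an element of $SL_2(\Z)$ with a fixed point in $\mathbb H$.
\end{lem}

\begin{proof}
Work modulo $12N^2$. The matrix $w$ is not scalar modulo any prime, so $v\wedge vw$ is a unit for some $v$. Since $w^2=-I$, replacing $v$ by $av+bvw$ multiplies this unit by $a^2+b^2$. Every unit congruent to $1$ modulo $4$ has this form, so we can arrange that $v\wedge vw=\pm1$. Then $w$ is conjugate in $SL_2(\Z/12N^2\Z)$ to $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Lift the conjugating matrix to $SL_2(\Z)$.
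\end{proof}

\section{Modular units on non-split Cartan curves}

For $M\in\MM$ and $h\in H_M$ define, up to constants,
$$G_{M,h}=\prod_{x\in P_M/\{\pm1\},\ Q(x)=h}g_{x/M},\qquad G^*_{M,h}=\prod_{n\in W_M}G_{M,nh}.$$
The first product has $n_M=\frac M2\prod_{p\mid M}(1+\frac1p)$ factors. These are the functions $g_\phi$ attached to the characteristic functions of the orbits of $\Gamma_{ns}(N)$ and $\Gamma^*_{ns}(N)$. Levels $M\equiv2\bmod4$ are superfluous by \eqref{dist}, since for them $F_M=F_{M/2}$.

Let $\e_p$ be the character of $\Q_p/\Z_p$ that agrees with $\e$ on $\Z[1/p]$. In the formulas below $h$ is represented by any integer.

\begin{prop}\label{mult}
Let $\psi$ be the multiplier of $G_{M,h}$, and let $p\mid6N$.
\begin{enumerate}
\item[(a)] If $p\nmid M$, then $g_{x/M}\circ\gamma=\kappa(\gamma)g_{x/M}$ for all $\gamma\in SL_2(\Z_p)$.
\item[(b)] If $p$ is odd and $M$ is a power of $p$, then $\psi(z_p)=-1$. Otherwise $\psi(z_p)=1$.
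\item[(c)] We have $\psi(u_p)=\pm\e_p(\pp\,n_Mh/M^2)$. The sign is minus exactly when $p=2$ and $M$ is a power of $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=x/M$, and let $\delta\in SL_2(\Z_p)$ satisfy $a\delta-a\in\OO_p$. Choose a matrix in $SL_2(\Z)$ close to $\delta$ at $p$ and close to $I$ at the other primes dividing $6N$. Since $b_1b_2+b_1+b_2\equiv Q(b)\bmod2$, Proposition \ref{siegel} gives
\begin{equation}\label{local}
g_a\circ\delta=\kappa(\delta)\,\e_p\big(\tfrac12Q(a\delta-a)+\tfrac12a\wedge a\delta\big)\,g_a .
\end{equation}
If $p\nmid M$ we may choose the representative $a$ in $2\OO_p$, and (a) follows. As $\kappa(z_p)=\kappa(u_p)=1$, this also proves (b) and (c) for $p\nmid M$.

Now let $p^j\|M$ with $j\ge1$, and let $\gamma\in C_p$. The abelian group $\prod_\ell C_\ell$ permutes the $n_M$ factors of $G_{M,h}$ transitively, up to constants. So all cycles of $\gamma$ have the same length $l$, and $\gamma^l$ multiplies all factors by the same constant. Each cycle contributes this constant to $\psi(\gamma)$. Hence, for any factor $g_a$,
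$$\psi(\gamma)=(g_a\circ\gamma^{n_M})/g_a .$$

If $p$ is odd and $M=p^j$, then $z_p^{n_M}=-1_p$. Since $-I$ acts trivially on $\mathbb H$, this element acts like $\prod_{\ell\ne p}(-1_\ell)$. By (a) it multiplies $g_a$ by $\kappa_2(-I)=-1$. In all other cases $p+1$ divides $n_M$. This proves (b).

For (c) put $s=\pp\,n_M$, so that $v_p(s)\ge j$, and take $\delta=\exp(s\sqrt D)$. The argument of $\e_p$ in \eqref{local} is
$$\frac{Q(x)}{M^2}\Big(1-\cosh(s\sqrt D)+\frac{\sinh(s\sqrt D)}{\sqrt D}\Big)=\frac{Q(x)}{M^2}\Big(s-\frac{Ds^2}{2}+\frac{Ds^3}{6}-\cdots\Big).$$
We have $v_p(i!)\le(i-1)/(p-1)$, and $j\ge2$ if $p=2$. So $v_p(s^i/i!)\ge2j$ for $i\ge3$, and these terms contribute nothing. The term with $i=2$ contributes only if $p=2$ and $v_2(s)=j$, which means $M=2^j$. It then gives the factor $-1$.
\end{proof}

Given integers $m_{M,h}$, let $s_p$ be the sum of those for which $M$ is a power of $p$, and put
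$$\Sigma_0=\sum_{M,h}m_{M,h}\,n_M,\qquad\Sigma_1=\sum_{M,h}m_{M,h}\frac{n_Mh}{M^2}.$$

\begin{thm}\label{units}
Up to constants, the modular units of $X_{ns}(N)$ are the products $\prod G_{M,h}^{m_{M,h}}$ with integer exponents such that
\begin{enumerate}
\item[(i)] $4\mid\Sigma_0$ if $2\nmid N$, and $3\mid\Sigma_0$ if $3\nmid N$;
\item[(ii)] $s_p$ is even and $p\Sigma_1\in\Z_p$, for every odd $p\mid N$;
\item[(iii)] $4\Sigma_1+s_2/2\in\Z_2$ if $4\mid N$.
\end{enumerate}
The group $\Xi$ of multipliers of $\Gamma_{ns}(N)$ has order $2^rN'd$.
\end{thm}

\begin{proof}
Let $\Xi_0\subset\Xi$ be the kernel of $\psi\mapsto(\psi(z_p),\psi(u_p))_{p\mid N}$. By Proposition \ref{mult}, the multiplier $\psi$ of a product lies in $\Xi_0$ exactly when (ii) and (iii) hold. In that case $\psi$ is trivial on $C_p$ for all $p\mid N$; for $p=2$ we use $\psi(-I)=1$ to get $\psi(-1_2)=1$. By Lemma \ref{torus} and Proposition \ref{mult}(a),
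\begin{equation}\label{xi0}
\psi=\prod_{p\in\{2,3\},\ p\nmid N}\kappa_p^{\Sigma_0}.
\end{equation}
This is trivial exactly when (i) holds. The first assertion now follows from Theorem \ref{general}.

Let $p^k\|N'$. The pair $(\psi(z_p),\psi(u_p))$ always lies in a cyclic group, of order $2p^k$ for odd $p$ and of order $2^k$ for $p=2$. The multiplier of $G_{p^k,1}$ generates this group and gives trivial pairs at the other primes. If $N\equiv 2\bmod 4$, the pair at $2$ is always trivial. Thus $[\Xi:\Xi_0]=2^rN'$.

It remains to show that $|\Xi_0|=d$. Suppose that $3\nmid N$. If no prime factor of $N$ is $1$ modulo $3$, then $3$ divides every $n_M$, hence $\Sigma_0$.

Suppose that $N$ is odd. Then $n_{p^j}\equiv\frac{p+1}2\bmod4$. If $M$ is not a prime power, then $n_M$ is even, and it is divisible by $4$ when $t=0$. As the $s_p$ are even, $\Sigma_0$ is even, and it is divisible by $4$ when $t=0$.

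So \eqref{xi0} gives $|\Xi_0|\le d$. Conversely, for odd $p\mid N$ the multiplier of $G_{p,1}G_{p,-1}$ lies in $\Xi_0$ and has $\Sigma_0=p+1$. These multipliers generate a group of order $d$.
\end{proof}

\begin{thm}\label{unitsplus}
Up to constants, the modular units of $X^+_{ns}(N)$ are the products $f=\prod G_{M,h}^{m_{M,h}}$ with integer exponents whose divisor is invariant under $\Gamma^+_{ns}(N)$ and has an integral coefficient at $\infty$. They have index $d$ among the products with invariant divisor.
\end{thm}

\begin{proof}
Every unit has this form by Theorem \ref{units}. Conversely, let $f$ be a product with invariant divisor. It transforms under $\Gamma^+_{ns}(N)$ by a character $\psi$ that is trivial on $\Gamma(12N^2)$. Since $f$ has no zeros on $\mathbb H$, the character $\psi$ kills every matrix with a fixed point there. By Lemma \ref{elliptic}, $\psi(\prod_{p\mid 6N} w_p)=1$ for every choice of the $w_p$.

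The choices for $w_p$ form a coset of $C_p$, so $\psi$ is trivial on every $C_p$. Hence the restriction of $\psi$ to $\Gamma_{ns}(N)$ lies in $\Xi_0$, and $\psi$ is trivial if this restriction is. By \eqref{xi0} the restriction is a power of $\kappa$ of order prime to $N$. It is therefore trivial exactly when it kills $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$, that is, when the order of $f$ in $q^{1/N}$ is an integer. Finally, the functions $G_{p,1}G_{p,-1}$ have invariant divisors, so every element of $\Xi_0$ occurs.
\end{proof}

\begin{thm}\label{unitsstar}
Up to constants, the modular units of $X^*_{ns}(N)$ are the products $\prod(G^*_{M,h})^{m_{M,h}}$ with integer exponents such that
\begin{enumerate}
\item[(i)] $s_p$ is even for every $p\mid N$ with $p\equiv1\bmod4$;
\item[(ii)] $3$ divides $\sum m_{M,h}|W_M|n_M$ if $3\nmid N$.
\end{enumerate}
The group of multipliers of $\Gamma^*_{ns}(N)$ has order $2^td_3$.
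\end{thm}

\begin{proof}
By Theorem \ref{general} we only have to compute multipliers. Pairing $h$ with $-h$ in Proposition \ref{mult}, we see that all $z_p$ and $u_p$ fix $G^*_{M,h}$.

Let $p\mid M$. Up to a constant, $G^*_{M,h}$ is the product of the functions $G_{M,h}\circ\prod_{\ell\in S}w_\ell$, over all sets $S$ of primes dividing $M$. The $w_\ell$ commute, and $w_p^2=-1_p$. So $w_p$ multiplies $G^*_{M,h}$ by $\psi(-1_p)^{|W_M|/2}$, where $\psi$ is the multiplier of $G_{M,h}$. This is $1$ unless $M$ is a power of $p$. In that case it equals $\prod_{\ell\ne p}\kappa(-1_\ell)^{n_M}$, which is $-1$ exactly when $p\equiv1\bmod4$.

If $p\nmid M$, then $SL_2(\Z_p)$ acts on $G^*_{M,h}$ through $\kappa^{|W_M|n_M}$. Note that $\kappa(w_p)=1$ for odd $p$. For odd $M$, the exponent $|W_M|n_M$ is $2$ modulo $4$ if $M$ is a power of a prime congruent to $1$ modulo $4$, and is divisible by $4$ otherwise.

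By Lemma \ref{torus}, invariance at the odd primes dividing $N$ is therefore equivalent to (i). Invariance at $2$ follows from (i). If $3\nmid N$, invariance at $3$ is (ii). Condition (i) has index $2^t$, and condition (ii) has index $d_3$.
\end{proof}

\section{Cuspidal divisor class groups of non-split Cartan curves}

Label the cusp of $X_{ns}(N)$ given by $y\in P_N$ with $\sigma_{Q(y)}^{-1}$. This identifies $\DD$ with $R$. By Proposition \ref{cusps}, pull-back identifies the cuspidal divisors of the other two curves with $R^+$ and $R^W$.

Let $\mathcal I$ be the set of sums $\sum m_{M,h}\sigma_h\theta_M$ satisfying the conditions of Theorem \ref{units}. Let $\mathcal I^*$ be the set of sums $\sum m_{M,h}\sigma_h\theta^*_M$ satisfying those of Theorem \ref{unitsstar}. The conditions are stable under $h\mapsto nh$ for $n\in H_N$, so both sets are $R$-modules.

\begin{mainthm}\label{main}
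Let $N\ge3$. The divisors of modular units on $X_{ns}(N)$, $X^+_{ns}(N)$ and $X^*_{ns}(N)$ form the modules $\mathcal I$, $\St\cap R^+$ and $\mathcal I^*$. Hence
$$\CC_{ns}(N)\cong R_0/\mathcal I,\qquad\CC^+_{ns}(N)\cong R_0^+/(\St\cap R^+),\qquad\CC^*_{ns}(N)\cong R_0^W/\mathcal I^* .$$
If $\St^+$ denotes the invariants of $\sigma_{-1}$ in $\St$, then
$$[\St:\mathcal I]=2^rN'd,\qquad[\St^+:\St\cap R^+]=d,\qquad[\St^*:\mathcal I^*]=2^td_3 .$$
\end{mainthm}

\begin{proof}
Substituting $z=\bar xy$, we find that the order of $G_{M,h}$ at the cusp $y$ is
$$\frac N4\sum_{Q(x)=h}\B\Big(\frac{x\wedge y}M\Big)=\frac N4\sum_{Q(z)=hQ(y)}\B\Big(\frac{T(z)}M\Big).$$
So $\dv G_{M,h}=\sigma_h\theta_M$ and $\dv G^*_{M,h}=\sigma_h\theta^*_M$. Apply Theorems \ref{units}, \ref{unitsplus} and \ref{unitsstar}.
\end{proof}

The order of $\CC^+_{ns}(N)$ requires one more index. We use the notation of Section 3 for $\Gamma=\Gamma_{ns}(N)$, so that $F_M$ is the group of functions $H_M\to\Z$ and $U=\Z\oplus\St$. The group $J=\Gamma^+_{ns}(N)/\Gamma_{ns}(N)$ acts by $h\mapsto-h$ and commutes with the maps $\beta_M$, $\pi_M$ and $\partial_p$. We write $A^+$ for invariants and $\widehat H^i$ for Tate cohomology of $J$. For a $J$-stable lattice $A$ put
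$$\iota(A)=\prod_M\big[(\gr_MA)^+:\gr_M(A^+)\big]=\Big(\bigoplus_M(\gr_MA)^+:A^+\Big).$$

\begin{lem}\label{sign}
We have $\iota(F_N)=\iota_N$ and $\iota(U)=1$. Moreover $|\widehat H^i(U)|=2^{2^{\nu-1}}$ for every $i$.
\end{lem}

\begin{proof}
As groups of functions, $F_N$ and $U$ do not change when $N$ is replaced by $N'$. So assume $N=N'$.

\emph{The graded pieces.} For $M\ge3$ the module $F_M$ is free over $\Z[J]$. We have $\Lambda_2=0$, and $\Lambda_{p^j}$ is free over $\Z[J]$ if $p^j>\pp$. The exact sequence
\begin{equation}\label{shift}
0\longrightarrow\Z\longrightarrow F_{\pp}\longrightarrow\Lambda_{\pp}\longrightarrow0
\end{equation}
shows that tensoring with $\Lambda_\pp$ shifts cohomology by one. Hence $\widehat H^1(\Lambda_M)$ has order $2$ if $M$ is a product of an odd number of distinct numbers $\pp$, and it vanishes otherwise.

\emph{The lattice $F_N$.} Write $N=N_1p^k$ with $p\nmid N_1$ and $k\geq 1$, and put $A=\bigoplus_{M\mid N_1}\Lambda_M$. The functor $X\mapsto(X\otimes F_{p^k})^+$ is exact. Filtering the first factor, we get $\big((A\otimes F_{p^k})^+:F_N^+\big)=1$.

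Now filter $A\otimes F_{p^k}$ by the submodules $A\otimes F_{p^j}$. They are free over $\Z[J]$ for $p^j\ge\pp$. So taking invariants is exact at every step except the one obtained by tensoring \eqref{shift} with $A$. There the cokernel is $\widehat H^1(A)$. A set of $\nu-1$ primes has $2^{\nu-2}$ subsets of odd size if $\nu\ge2$, and none if $\nu=1$. Thus $\iota(F_N)=|\widehat H^1(A)|=\iota_N$.

\emph{A resolution of $U$.} Let $L_i=\bigoplus_eK_{N/e}$, where $e$ runs through the squarefree divisors of $N$ with $i$ prime factors. The commuting maps $\partial_p:K_{N/e}\to K_{Np/e}$ for $p\mid e$, taken with Koszul signs, make $L$ a complex. Filter it by giving the summand $F_M$ of $K_{N/e}$ the weight $Me$. The graded complex of weight $n$ is
$$\bigotimes_{p^j\|n}\big(F_{p^{j-1}}\hookrightarrow F_{p^j}\big),$$
which is a resolution of $\Lambda_n$. So $L$ is exact in positive degrees, and $H_0(L)$ is a free abelian group of rank $\varphi(N)$. By \eqref{dist} the maps $\beta_M$ induce a surjection $H_0(L)\to U$. The ranks agree, so it is an isomorphism.

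\emph{The cohomology of $U$.} The summands $F_M$ with $M\ge3$ form a subcomplex of free $\Z[J]$-modules. The quotient $\bar L$ has trivial action, with a basis of symbols $[M,e]$, where $M\in\{1,2\}$ and $Me\mid N$. On $\bar L$ the maps $\partial_p$ vanish for odd $p$. If $4\mid N$ and $e$ is odd, then $\partial_2[1,2e]=[2,e]$ and $\partial_2[2,2e]=-[2,e]$. So in all cases $\bar L$ is homotopy equivalent to a complex with zero differential and $\binom\nu j$ copies of $\Z$ in degree $j$. Taking Tate hypercohomology gives
$$\widehat H^i(U)\cong\bigoplus_j\widehat H^{i+j}(\Z)^{\binom\nu j},$$
a group of order $2^{2^{\nu-1}}$.

Finally, let $U_{<M}$ be the step of the filtration preceding $U_{\le M}$. By Lemma \ref{graded} there are exact sequences
$$U_{\le M}^+\longrightarrow(\gr_MU)^+\longrightarrow\widehat H^1(U_{<M})\longrightarrow\widehat H^1(U_{\le M})\longrightarrow\widehat H^1(\Lambda_M).$$
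Together they give $\iota(U)\,|\widehat H^1(U)|\le\prod_M|\widehat H^1(\Lambda_M)|=2^{2^{\nu-1}}$. Hence $\iota(U)=1$.
\end{proof}

\begin{thm}\label{order}
For every $N\ge3$,
\begin{gather*}
|\CC_{ns}(N)|=\frac{2^rN'd}{\varphi(N)}\prod_{\chi\ne1}b_\chi,\qquad
|\CC^+_{ns}(N)|=\frac{2d}{\iota_N\,\varphi(N)}\prod_{\substack{\chi\ne1\\ \chi(-1)=1}}b_\chi,\\
|\CC^*_{ns}(N)|=\frac{2^{\nu+t}d_3}{\varphi(N)}\prod_{\substack{\chi\ne1\\ \chi(W_N)=1}}b_\chi .
\end{gather*}
Moreover
\begin{equation}\label{Lvalue}
b_\chi=\frac{Nf_\chi}{4\pi^2}\,\Big|\sum_{n\ge1}\frac{\chi(n)^2}{n^2}\Big| .
\end{equation}
\end{thm}

\begin{proof}
The functions $\chi\circ Q$ with $f_\chi=M$ form a basis of $V_M\otimes\C$. The substitution $z=\bar xy$ gives
$$\beta_M(\chi\circ Q)=\tfrac12B_{2,\chi}\cdot(\bar\chi\circ Q).$$
A scalar $n$ acts on $\bar\chi\circ Q$ by $\bar\chi(n)^2$. Since $\Phi$ is unitary, Lemma \ref{det} yields \eqref{Lvalue}. (At prime level this identity is used in \cite{Car2}, where it is deduced from \cite[Chapter 1]{KL}.)

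For a curve with $n$ cusps, all of width $N$, we have $\prod\mu_c/\sum\mu_c=N^{n-1}/n$. For the three curves $n$ is $\varphi(N)$, $\varphi(N)/2$ and $\varphi(N)/2^\nu$, and the corresponding product over $\chi$ has $n-1$ factors. The first and third formulas now follow from Theorem \ref{general}, together with Theorems \ref{units} and \ref{unitsstar}.

For the second, the argument for \eqref{index} gives $(R_0^+:\St^+)=\frac{N^{n-1}}n(F_N^+:U^+)$. By Lemmas \ref{graded} and \ref{sign},
$$(F_N^+:U^+)=\frac{\iota(U)}{\iota(F_N)}\prod_M(\Lambda_M^+:\beta_M\Lambda_M^+)=\frac1{\iota_N}\prod_{\substack{\chi\ne1\\ \chi(-1)=1}}\big|\tfrac12B_{2,\chi}\big| .$$
It remains to multiply by $[\St^+:\St\cap R^+]=d$.
\end{proof}

\begin{rem}
Since $U=\Z\oplus\St$, Lemma \ref{sign} gives $[\St^+:(1+\sigma_{-1})\St]=2^{2^{\nu-1}-1}$. Both groups map onto $\Xi_0$. So the units of $X^+_{ns}(N)$ that are products of the functions $G_{M,h}G_{M,-h}$ have this same index among all units, modulo constants. If $N=p^k$, the index is $1$ and $\St=R\theta_N$ by \eqref{dist}. We then recover the presentation of \cite{Car} by a single Stickelberger element, now also for $p=2$ and $p=3$.
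\end{rem}

\begin{rem}
On $X^+_{ns}(N)$ every integral divisor in the Stickelberger module is principal. This fails for the other two curves. The function $G_{7,1}^{21}$ is invariant under $\Gamma(7)$, so its divisor lies in $\St\cap R$, but $z_7$ changes its sign. Likewise $(G^*_{5,1}G^*_{13,1})^3$ is a unit on $X_{ns}(65)$ with divisor in $\St^*\cap R^W$, but $w_5$ changes its sign.
\end{rem}

\section{Explicit calculation}

For a primitive even character $\rho$ of conductor $1$, $5$, $7$, $8$ or $9$, the number $|L(2,\rho)|/\pi^2$ equals respectively
$$\frac16,\qquad\frac4{25\sqrt5},\qquad\frac4{49},\qquad\frac1{8\sqrt2},\qquad\frac{4\sqrt3}{81}.$$
Removing the Euler factors at the primes dividing $f_\chi$ and using \eqref{Lvalue}, we obtain the following orders. None of these levels is covered by \cite{Car}.

\begin{center}
\begin{tabular}{rccc}
\toprule
$N$ & $|\CC_{ns}(N)|$ & $|\CC^+_{ns}(N)|$ & $|\CC^*_{ns}(N')|$\\
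\midrule
6 & $2$ & $1$ & $1$\\
8 & $2^3$ & $1$ & $1$\\
9 & $3^3$ & $1$ & $1$\\
10 & $2^2$ & $1$ & $1$\\
12 & $2^4\cdot3$ & $1$ & $1$\\
14 & $2^6\cdot7$ & $2^2$ & $1$\\
15 & $2^5\cdot3^3\cdot5^2$ & $3\cdot5$ & $3$\\
16 & $2^{16}$ & $2^5$ & $2^5$\\
18 & $2^5\cdot3^3$ & $2^2$ & $1$\\
20 & $2^{11}\cdot3\cdot5^2$ & $2^3\cdot5$ & $2^2$\\
21 & $2^5\cdot3^4\cdot7^4\cdot13^2$ & $2^2\cdot3\cdot7\cdot13$ & $3$\\
24 & $2^{17}\cdot3^3$ & $2^5\cdot3$ & $3$\\
\bottomrule
\end{tabular}
\end{center}

The first level with $\iota_N>1$ is $N=12$, and it gives an independent check on that factor. The group $\Gamma^+_{ns}(12)$ has index $24$, two cusps, eight elliptic points of period $2$ and none of period $3$. So the curve has genus $0$, and its cuspidal group must be trivial. There is one even character $\chi\ne1$, with $b_\chi=4$, and Theorem \ref{order} gives $\frac{2}{2\cdot4}\cdot4=1$.

In this case \eqref{dist} shows that $G_{12,1}\doteq G_{12,5}^{-1}\doteq G_{12,-1}$. The function $G_{12,1}$ has a simple zero at one cusp of $X^+_{ns}(12)$ and a simple pole at the other. The product $G_{12,1}G_{12,-1}$ gives only its square.

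\end{document}
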